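\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\AR}{\mathrm{AR}}

\title{A short proof of the anti-Ramsey theorem for paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Yuan's formula for the anti-Ramsey
number of paths, which was conjectured by Erd\H{o}s, Simonovits and S\'os.
The proof covers all $n\geq k\geq5$ and uses no Tur\'an-type or stability theorem.
\end{abstract}

\section{Introduction}

An edge-colored graph is {\it rainbow} if no color occurs on it twice.
The {\it anti-Ramsey number} $\AR(n,H)$ is the largest number of colors that an
edge coloring of $K_n$ can use without creating a rainbow copy of $H$.
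We write $P_k$ for the path with $k$ vertices.

Erd\H{o}s, Simonovits and S\'os \cite{ESS} began the study of these numbers and
described two colorings with no rainbow $P_k$.
In the first, a $K_{k-2}$ is rainbow and all other edges share one further color.
In the second, the edges meeting a fixed set of $\lfloor(k-3)/2\rfloor$ vertices
get distinct colors, and the other edges use one further color for odd $k$ and two
for even $k$.
They conjectured that one of the two is always optimal.
Simonovits and S\'os \cite{SS} treated the case where $n$ is large in terms of $k$,
and Yuan \cite{Yuan} settled the whole conjecture.

\begin{theorem}[Yuan \cite{Yuan}]\label{main}
For $n\geq k\geq5$, put $\ell=\lfloor(k-1)/2\rfloor$, and put $\epsilon=1$ for odd
$k$ and $\epsilon=2$ for even $k$. Then
\[
\AR(n,P_k)=\max\left\{\binom{k-2}{2}+1,\
\binom{\ell-1}{2}+(\ell-1)(n-\ell+1)+\epsilon\right\}.
\]
\end{theorem}

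As far as we know, the proof in \cite{Yuan} is the only earlier one.
It relies on the exact Tur\'an and connected Tur\'an numbers of paths and on a
refinement of the stability theorems of F\"uredi, Kostochka, Luo and Verstra\"ete
\cite{FKV,FKLV}. It also needs an analysis of cut edges and a long calculation to
reach a connected graph.

The proof below needs only rotations of paths, and it treats odd and even $k$
together.
We delete vertices that carry few colors of their own until a dense rainbow graph
on fewer than $k$ vertices is left.
If some deletion destroyed $a$ colors, then at that moment every vertex had at
least $a$ colors of its own.
These colors suffice to extend the dense graph to a rainbow $P_k$.

Several ingredients are known.
Lemma~\ref{posa} is P\'osa's argument \cite{Posa}, and we turn it into edge counts
as Erd\H{o}s did in \cite{Erdos}.
Lemma~\ref{private} starts from Dirac's longest path argument \cite{Dirac}.
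Deleting vertices of small degree and appealing to convexity follows Kopylov
\cite{Kopylov}, and our function $f$ also appears in the work of Ning and Wang
\cite{NW} on linear forests.
Counting the colors that vanish with a vertex, and orienting edges according to
their colors, are standard in rainbow problems; see for example \cite{AJK,LNXZ,MN}.
No result of these papers is assumed.

\section{Notation and basic lemmas}

For a graph $G$, let $|G|$, $e(G)$ and $\delta(G)$ be its number of vertices, number
of edges and minimum degree.
Given a path $P=v_1\ldots v_p$ in $G$ with $p\geq3$, define two subsets of
$\{1,\ldots,p-1\}$ by
\[
A=\{i: v_1v_{i+1}\in E(G)\},\qquad B=\{i: v_iv_p\in E(G)\}.
\]
Then $G$ contains the path $v_i\ldots v_1v_{i+1}\ldots v_p$ for each $i\in A$, and
the path $v_1\ldots v_iv_p\ldots v_{i+1}$ for each $i\in B$.
If $A\cap B\neq\emptyset$, then $G$ has a cycle with vertex set $V(P)$.

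\begin{lemma}[P\'osa \cite{Posa}]\label{posa}
Let $F$ be a non-Hamiltonian graph on $p\geq3$ vertices.
\begin{itemize}
\item[(a)] For some $b$ with $1\leq b\leq(p-1)/2$, there is a set $S$ of $b$
vertices, each of degree at most $b$.
\item[(b)] Suppose that $F$ has a Hamilton path, and let $R$ be the set of ends of
Hamilton paths of $F$. Then $S$ can be chosen so that $S\subseteq R$ and
$|R|\geq d_F(w)+1$ for some vertex $w\notin S$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $F$ has a Hamilton path. Choose one, $v_1\ldots v_p$, with
$d_F(v_1)+d_F(v_p)$ maximum and with $b=d_F(v_1)\leq d_F(v_p)$.
The sets $A$ and $B$ are disjoint, so $2b\leq p-1$.
Let $S=\{v_i:i\in A\}$ and $w=v_p$.
Each vertex of $S$ is joined to $w$ by a Hamilton path, so its degree is at most $b$
by our choice.
Also $R$ contains $v_1$ and the $d_F(w)$ vertices $v_{i+1}$ with $i\in B$.

If $F$ has no Hamilton path, add edges one at a time until one first appears.
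The resulting graph is still non-Hamiltonian, and its set $S$ gives (a) for $F$.
\end{proof}

Now consider a complete graph with vertex set $W$ and edge coloring $c$.
A color used by $c$ is {\it private} to a vertex $v$ if every edge of that color
contains $v$.
These are exactly the colors that vanish when $v$ is deleted.
We write $v\to w$, and call $w$ an {\it out-neighbor} of $v$, if $c(vw)$ is private
to $v$.
A {\it directed path} is a path $z_1\to z_2\to\cdots\to z_s$ with $s\geq1$.
The first fact below follows from the definition, and the second by extending a path
greedily.
\begin{itemize}
\item[(D1)] A directed path $z_1\ldots z_s$ is rainbow, and none of its colors
occurs on an edge that avoids $z_1,\ldots,z_{s-1}$.
\item[(D2)] If each vertex of a nonempty set $Z$ has at least $r$ out-neighbors in
$Z$, then $Z$ contains a directed path on $r+1$ vertices.
\end{itemize}

\begin{lemma}\label{private}
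Let $d\geq2$. If every vertex of $W$ has at least $d$ private colors, then there is
a rainbow path on $\min\{|W|,2d+2\}$ vertices.
\end{lemma}

\begin{proof}
Suppose not. Form a graph $G$ on $W$ by taking one edge of each color that is
private to some vertex.
Then $G$ is rainbow and $\delta(G)\geq d$. We first show that
\begin{equation}\label{cyclepath}
|C|+|Q|\leq 2d+1
\end{equation}
for every cycle $C$ of $G$ and every directed path $Q$ disjoint from $C$.
Join the last vertex $q$ of $Q$ to a vertex $z$ of $C$.
Two edges of the same private color must meet, so $c(qz)$ can occur on $C$ only at
$z$.
Delete an edge of $C$ at $z$, choosing the one of color $c(qz)$ if there is one.
By (D1) the resulting path on $|C|+|Q|$ vertices is rainbow, which gives
(\ref{cyclepath}).

Let $P=v_1\ldots v_p$ be a longest path of $G$.
Then $|A|,|B|\geq d$ and $d+1\leq p\leq2d+1$, and some vertex $x$ lies outside $P$.
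If $A\cap B\neq\emptyset$, then $V(P)$ spans a cycle of $G$, so by maximality no edge
of $G$ leaves $V(P)$.
Then (D2) gives a directed path on $d+1$ vertices outside $P$, contrary to
(\ref{cyclepath}).
Hence $p=2d+1$, and $A$ and $B$ partition $\{1,\ldots,2d\}$.

Let $vv'\ldots$ be any path of $G$ with vertex set $V(P)$.
Its extension by $xv$ is not rainbow, so $c(xv)$ occurs on it, necessarily on an edge
meeting $xv$. Therefore
\begin{equation}\label{end}
c(xv)=c(vv')\quad\mbox{and}\quad v\to x.
\end{equation}
If $2\in A$, we can apply (\ref{end}) to paths beginning with $v_1v_2$ and with
$v_2v_1$. The triangle $xv_1v_2$ is then monochromatic in a private color, which is
impossible.
So $2\in B$. As $|A|\geq2$, there is a least $i\in A$ with $i>2$, and $i-1\in B$.
Now $v_1\ldots v_{i-1}v_p\ldots v_{i+1}v_1$ is a cycle of $G$ on $2d$ vertices that
misses $v_i$, and $v_i\to x$ by (\ref{end}).
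This contradicts (\ref{cyclepath}).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $t=\ell-1=\lfloor(k-3)/2\rfloor$, so that $t\geq1$ and $k=2t+2+\epsilon$. Put
\[
f(m,b)=\binom{k-2-b}{2}+b(m-k+2+b).
\]
This counts the edges of an $m$-vertex graph built from $K_{k-2-b}$ by adding
vertices with $b$ edges each.
The two terms in Theorem~\ref{main} are $f(n,0)+1$ and $f(n,t)+1$, the numbers of
colors in the two colorings of Section~1.
In the first coloring, every $P_k$ has at least two edges outside the $K_{k-2}$.
In the second, a rainbow path has at most $2t+\epsilon=k-2$ edges.
This proves the lower bound.

For the upper bound, suppose that a coloring $c$ of $K_n$ has no rainbow $P_k$ and
uses at least $\max\{f(n,0),f(n,t)\}+2$ colors.
Since $f(n,b)$ is convex in $b$, it uses at least $f(n,b)+2$ colors for every
$0\leq b\leq t$.

\medskip

{\bf Claim.} {\it There are an integer $a$ with $0\leq a\leq t$, a set $W$ of at
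least $k$ vertices, and a rainbow graph $H$ with $V(H)\subseteq W$, with the
following properties. In the complete graph on $W$, every vertex has at least $a$
private colors. Moreover, $\delta(H)\geq a+1$, $k-1-a\leq|H|\leq k-1$, and}
\begin{equation}\label{dense}
e(H)\geq f(|H|,b)+2\quad\mbox{for all }a\leq b\leq t.
\end{equation}

\begin{proof}
Starting from $K_n$, repeatedly delete a vertex with the fewest private colors in
the current complete graph, until $k-1$ vertices remain.
Let $a$ be the largest number of colors lost in one step, and let $W$ be the vertex
set just before such a step.
Then $|W|\geq k$, and every vertex has at least $a$ private colors in the complete
graph on $W$.
As $2t+4\geq k$, Lemma~\ref{private} with $d=t+1$ shows that $a\leq t$.

On the $k-1$ remaining vertices, form $H$ by taking one edge of each remaining color.
For $a\leq b\leq t$ we have
\[
e(H)\geq f(n,b)+2-a(n-k+1)\geq f(k-1,b)+2,
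\]
so (\ref{dense}) holds.
Now delete vertices of degree at most $a$ from $H$, one at a time, for as long as
possible.
Each deletion preserves (\ref{dense}), because $f(m,b)-f(m-1,b)=b\geq a$.
We never reach $k-2-a$ vertices, since (\ref{dense}) with $b=a$ would then give
$e(H)>\binom{|H|}{2}$.
The final graph $H$ is as required.
\end{proof}

From now on, private colors and out-neighbors refer to the complete graph on $W$.
We apply Lemma~\ref{posa} only to graphs with at most $k-2$ vertices, so it always
gives $b\leq t$. There are two cases, according to the order of $H$.

\medskip

{\bf Case 1. $|H|=k-1$.}

\medskip

Let $u$ be a vertex of minimum degree in $H$.
Then $d_H(u)\geq2$, since otherwise $a=0$ and $e(H)\leq\binom{k-2}{2}+1$, contrary to
(\ref{dense}).

The graph $H-u$ is Hamiltonian. If not, take $b$ and $S$ from Lemma~\ref{posa}(a).
The vertices of $S$ have degree at most $b+1$ in $H$, so $a+1\leq d_H(u)\leq b+1$.
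Thus $a\leq b\leq t$ and
\[
e(H)\leq\binom{k-2-b}{2}+b^2+(b+1)=f(k-1,b)+1,
\]
contrary to (\ref{dense}).

Fix a vertex $x\notin V(H)$.
Obtain $H'$ from $H$ by deleting the edge of color $c(xu)$, if there is one.
Then $F=H'-u$ has a Hamilton path. Let $R$ be the set of ends of such paths.
In $H'$ the vertex $u$ has no neighbor in $R$, since otherwise $x,u$ followed by a
Hamilton path of $F$ would be a rainbow $P_k$.
But $u$ has some neighbor in $H'$, so $F$ is not Hamiltonian.

Take $b$, $S$ and $w$ from Lemma~\ref{posa}(b) for $F$.
As $S\subseteq R$, the vertices of $S$ have degree at most $b$ in $H'$, and hence at
most $b+1$ in $H$. So again $a\leq b\leq t$.
Also $d_{H'}(u)\leq k-2-|R|\leq k-3-d_F(w)$.
Counting the edges of $H'$ that avoid $S\cup\{u,w\}$, those that meet $S$, and those
that meet $\{u,w\}$, we get
\[
e(H)-1\leq e(H')\leq\binom{k-3-b}{2}+b^2+(k-3)=f(k-1,b).
\]
This contradicts (\ref{dense}).

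\medskip

{\bf Case 2. $|H|\leq k-2$.}

\medskip

Choose a longest sequence $y_1,\ldots,y_m$ of distinct vertices of
$W\setminus V(H)$, possibly empty, such that $|H|+m\leq k-2$ and, for each $i$, at
least $i+1$ private colors of $y_i$ occur on edges from $y_i$ to
$V(H)\cup\{y_1,\ldots,y_{i-1}\}$.
Form $G$ from $H$ by adding each $y_i$ with $i+1$ such edges of distinct colors.
A color private to $y_i$ does not occur among the earlier vertices, so $G$ is rainbow.

We show that $G-e$ is Hamiltonian for every edge $e$ of $H$.
Note that $|G|\geq k-1-t\geq3$.
If $G-e$ is not Hamiltonian, take $b$ and $S$ from Lemma~\ref{posa}(a).
In $G-e$, the vertices of $H$ have degree at least $a$, and $y_i$ has degree at least
$i+1$.
If $b<a$, then $S\subseteq\{y_i:i<b\}$, which is impossible as $|S|=b$.
So $a\leq b\leq t$.
Now $H$ has more than $k-2-b$ vertices, and at most $k-2-b$ of them lie outside $S$.
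Deleting vertices of $S$ from $H-e$ until exactly $k-2-b$ vertices remain shows that
$e(H)-1\leq f(|H|,b)$, contrary to (\ref{dense}).

Let $Z=W\setminus V(G)$ and $j=k-|G|$. Then
\[
|Z|\geq j\geq2\quad\mbox{and}\quad a\geq k-1-|H|=j+m-1.
\]
Every $z\in Z$ has at least $j-2$ out-neighbors in $Z$.
This is trivial for $j=2$.
For $j\geq3$, the vertex $z$ cannot serve as $y_{m+1}$, so at most $m+1$ of its
private colors occur on edges to $V(G)$, and at least $a-m-1\geq j-2$ occur inside $Z$.

We now find a rainbow path $T$ consisting of an end $y\in V(G)$ and $j$ vertices of
$Z$, and we mark one edge $g$ of $T$.
\begin{itemize}
\item If $Z$ contains a directed path on $j$ vertices, join its last vertex to any
$y\in V(H)$ by an edge $g$. The resulting path $T$ is rainbow by (D1).
\item Otherwise, use (D2) to take a directed path $z_1\ldots z_{j-1}$ in $Z$, and put
$z=z_{j-1}$.
This path cannot be extended, so the out-neighbors of $z$ in $Z$ are exactly
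$z_1,\ldots,z_{j-2}$.
Hence $Q=zz_1\ldots z_{j-2}$ is also a directed path (just $z$ if $j=2$).
As $a>j-2$, some private color of $z$ does not occur inside $Z$. It therefore occurs
on an edge $yz$ with $y\in V(G)$.
Take $x\in Z\setminus V(Q)$, let $T=yQx$, and let $g$ be the edge of $T$ at $x$.
Then $T$ is rainbow by (D1) and the choice of $y$.
\end{itemize}

In both situations, each edge of $T$ other than $g$ has a color private to a vertex
of $Z$, and such a color does not occur on $G$.
The edge $g$ contains no $y_i$, so $c(g)$ can occur on $G$ only on an edge of $H$.
Let $e$ be that edge, or any edge of $H$ if there is none.
Since $G-e$ is Hamiltonian, it has a Hamilton path ending at $y$.
Together with $T$, this forms a rainbow path on $|G|+j=k$ vertices, a contradiction.
Theorem~\ref{main} follows. \hfill\rule{3mm}{3mm}

\begin{thebibliography}{99}

\bibitem{AJK} M. Axenovich, T. Jiang and A. K\"undgen, Bipartite anti-Ramsey numbers
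of cycles, {\it J. Graph Theory} 47 (2004), 9--28.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, {\it Proc. London
Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{Erdos} P. Erd\H{o}s, Remarks on a paper of P\'osa, {\it Magyar Tud. Akad.
Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 227--229.

\bibitem{ESS} P. Erd\H{o}s, M. Simonovits and V. T. S\'os, Anti-Ramsey theorems, in
{\it Infinite and Finite Sets (Keszthely, 1973)}, Colloq. Math. Soc. J\'anos Bolyai
10, North-Holland, 1975, 633--643.

\bibitem{FKLV} Z. F\"uredi, A. Kostochka, R. Luo and J. Verstra\"ete, Stability in
the Erd\H{o}s--Gallai theorem on cycles and paths, II, {\it Discrete Math.} 341
(2018), 1253--1263.

\bibitem{FKV} Z. F\"uredi, A. Kostochka and J. Verstra\"ete, Stability in the
Erd\H{o}s--Gallai theorems on cycles and paths, {\it J. Combin. Theory Ser. B} 121
(2016), 197--228.

\bibitem{Kopylov} G. N. Kopylov, Maximal paths and cycles in a graph, {\it Dokl.
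Akad. Nauk SSSR} 234 (1977), 19--21.

\bibitem{LNXZ} B. Li, B. Ning, C. Xu and S. Zhang, Rainbow triangles in edge-colored
graphs, {\it European J. Combin.} 36 (2014), 453--459; arXiv:1212.6348.

\bibitem{MN} J. J. Montellano-Ballesteros and V. Neumann-Lara, An anti-Ramsey theorem
on cycles, {\it Graphs Combin.} 21 (2005), 343--354.

\bibitem{NW} B. Ning and J. Wang, The formula for Tur\'an number of spanning linear
forests, {\it Discrete Math.} 343 (2020), 111924; arXiv:1812.01047.

\bibitem{Posa} L. P\'osa, A theorem concerning Hamilton lines, {\it Magyar Tud. Akad.
Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.

\bibitem{SS} M. Simonovits and V. T. S\'os, On restricted colourings of $K_n$,
{\it Combinatorica} 4 (1984), 101--110.

\bibitem{Yuan} L.-T. Yuan, The anti-Ramsey number for paths, arXiv:2102.00807 (2021).

\end{thebibliography}
\end{document}
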